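\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\let\phi\varphi
\let\<\langle
\let\>\rangle

\begin{document}

\title{Oscillating Metrics and Harmonic Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Dahl and Humbert proved that for a generic metric on a compact
connected spin manifold the kernel of the Dirac operator is as small as the
index theorem permits. We give a short direct proof in all dimensions. It
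takes place in one coordinate ball and uses neither surgery, nor bordism, nor
Stolz's theorem on positive scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected $n$-dimensional manifold without boundary, with
a fixed orientation and spin structure. A Riemannian metric $g$ determines a
complex spinor bundle and a Dirac operator $D^g$, see \cite{friedrich,LM}. The
space $K=\ker D^g$ of \emph{harmonic spinors} is finite-dimensional, and for
even $n$ it splits as $K^+\oplus K^-$ according to chirality.

The dimension of $K$ can vary with $g$ \cite{hitchin}, but it is constrained
by the Atiyah--Singer index theorem \cite[II.7]{LM}. One has
$\hat A(M)=\dim K^+-\dim K^-$ if $n\equiv0\bmod4$, and the invariant
$\alpha(M)\in\mathbb{Z}/2\mathbb{Z}$ is the parity of $\dim K$ if
$n\equiv1\bmod8$ and the parity of $\dim K^+=\dim K^-$ if $n\equiv2\bmod8$.
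Therefore
\begin{equation}\label{bound}
\dim\ker D^g\ \geq\ \mu(M):=
\begin{cases}
|\hat A(M)| & \text{for $n\equiv0\bmod4$,}\\
1 & \text{for $n\equiv1\bmod8$, $\alpha(M)\neq0$,}\\
2 & \text{for $n\equiv2\bmod8$, $\alpha(M)\neq0$,}\\
0 & \text{in all other cases.}
\end{cases}
\end{equation}
In the case of equality $g$ is called \emph{$D$-minimal}.

That generic metrics are $D$-minimal was shown for $n\leq4$ by Maier
\cite{maier}, using the variational formula of Bourguignon and Gauduchon
\cite{BG}; see \cite{AD} for a recent refinement in dimensions $2$ and $4$.
B\"ar and Dahl \cite{BD} used surgery to treat simply connected manifolds, and
certain others, of dimension $n\geq5$. The general case is due to Ammann, Dahl
and Humbert \cite{ADH09}, and it is their theorem which we reprove.

\begin{theorem}\label{generic}
On a compact connected spin manifold, the set of $D$-minimal metrics is open
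in the $C^1$-topology and dense in the $C^k$-topology for all
$1\leq k\leq\infty$.
\end{theorem}

The proof in \cite{ADH09} combines a gluing theorem for surgeries of
codimension at least $2$, handle decompositions of bordisms, and the existence
of a $D$-minimal representative in every spin bordism class. The last
ingredient depends on Stolz's theorem \cite{stolz}, and through it on stable
homotopy theory. The later article \cite{ADH11}, which shows that it suffices
to change a given metric on a small open set, also rests on surgery and on
Stolz's theorem. The proof below needs the elliptic estimate, Rellich's lemma,
unique continuation and the linear algebra of the spinor representation. It
yields the result of \cite{ADH11} at no extra cost, and the surgery theorem of
\cite{ADH09} becomes a consequence (Remark~\ref{surgery}).

The idea is to trade perturbations of the metric for perturbations of order
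zero. To state this we need some notation. Let $e_1,\dots,e_n$ be the standard
generators of the Clifford algebra, with $e_i^2=-1$, and put
$$
\cA=\operatorname{span}_\R\{e_{i_1}\cdots e_{i_p}\ :\ i_1<\dots<i_p,\
p\equiv3\bmod4\}.
$$
Suppose that $B\subset M$ is a \emph{flat ball}, that is, an oriented
coordinate ball on which $g=\sum dx_i^2$. Over $B$ we regard spinors as
functions with values in the spinor module $\Sigma_n$, so that
$D^g=\sum e_i\pa_i$. A \emph{potential} is a function $V\in C_c^\infty(B,\cA)$.
It acts on spinors over $M$ by Clifford multiplication.

\begin{theorem}\label{potential}
Let $B$ be a flat ball in $(M,g)$ and let $V$ be a potential. Then there is a
metric $\tilde g$, equal to $g$ outside $B$, with
$$
\dim\ker D^{\tilde g}\leq\dim\ker(D^g+V).
$$
\end{theorem}

The proof consists of two computations. Rapid oscillations of the metric
produce, in the limit, any potential of degree $3$. Rapid oscillations of
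potentials of degrees $3$ and $p$ produce potentials of degree $p+4$. If $g$
has the smallest possible kernel, it follows that no potential can decrease
the kernel, and this imposes strong pointwise conditions on harmonic spinors.

Several ingredients have earlier sources. The scheme of perturbing an operator
with smallest kernel and then applying unique continuation is that of Anghel
\cite{anghel} and Maier \cite{maier}. Downes, Levitin and Vassiliev \cite{DLV}
computed how the eigenvalue $0$ of the flat $3$-torus moves at second order in
the metric. Lemma~\ref{frame} is the $n$-dimensional form of a formula they
use, and our oscillating metrics are built from localized and rescaled
versions of one of their examples. The generation of Lie brackets by
oscillations of frequency $\la$ and amplitude $\la^{1/2}$ is a familiar device
in ordinary differential equations and control theory \cite{KJ,SL}. To our
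knowledge, Theorem~\ref{potential} and its use for Theorem~\ref{generic} are
new.

\section{Preliminaries}

We write $D=D^g$ and $K=\ker D$. The Hermitian product $\<\cdot,\cdot\>$ on
spinors is linear in the first variable, and $(\cdot,\cdot)$ is its integral
over $M$. The Sobolev space of spinors with one derivative in $L^2$ is denoted
by $H^1$. Let $\Pi$ be the orthogonal projection onto $K$, and let
$G:L^2\to H^1$ be the Green operator, which vanishes on $K$ and inverts $D$ on
$K^\perp$. Thus $GD=1-\Pi$ and $DG=1-\Pi$.

We will use the \emph{unique continuation property}: on a connected manifold,
a harmonic spinor which vanishes on a non-empty open set vanishes identically
\cite[Chapter~8]{BW}.

\subsection{Changing the metric}\label{sec.metric}

Following \cite{BG}, we identify the spinor bundle of a metric $g'$ with that
of $g$ by means of the positive $g$-symmetric endomorphism of $TM$ which takes
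$g$-orthonormal frames to $g'$-orthonormal frames. The coefficients of
$D^{g'}$ are then real analytic functions of $g'$ and its first derivatives.
In particular $D^{g'}\to D^g$ in the norm of operators $H^1\to L^2$ when
$g'\to g$ in $C^1$.

On a flat ball $B$ we need an explicit formula. Let $h$ be a smooth function
with compact support in $B$ whose values are real symmetric $n\times n$
matrices of norm at most $1/2$. Let $g_h$ be the metric which equals $g$
outside $B$ and for which the fields $E_i=\pa_i+\sum_lh_{il}\pa_l$ are
orthonormal on $B$. The symbol $\sum'$ denotes a sum over pairwise distinct
indices $i,j,k$.

\begin{lemma}\label{frame}
The operator $D^{g_h}$ is conjugate, by a positive function, to
$$
D_h=D+\sum_{i,l}e_i\Bigl(h_{il}\pa_l+\frac12(\pa_lh_{il})\Bigr)
-\frac14{\sum}'\bigl((E_ih)\,h\,(1+h)^{-1}\bigr)_{jk}\,e_ie_je_k .
$$
\end{lemma}

\begin{proof}
In the frame $(E_i)$ we have \cite[II.4]{LM}
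$$
D^{g_h}=\sum_ie_iE_i+\frac14\sum_{i,j,k}g_h(\nabla_{E_i}E_j,E_k)\,e_ie_je_k .
$$
Collecting the terms with a repeated index and applying Koszul's formula to
the others, we get
$$
D^{g_h}=\sum_ie_i\Bigl(E_i+\frac12\dive^{g_h}E_i\Bigr)
+\frac18{\sum}'g_h([E_i,E_j],E_k)\,e_ie_je_k .
$$
If $dv^{g_h}=\rho\,dv^g$, then passing to $\rho^{1/2}D^{g_h}\rho^{-1/2}$
replaces $\dive^{g_h}E_i$ by $\dive^gE_i=\sum_l\pa_lh_{il}$. Since
$[E_i,E_j]=\sum_l(E_ih_{jl}-E_jh_{il})\pa_l$, the cubic term equals
$\frac14\sum'((E_ih)(1+h)^{-1})_{jk}e_ie_je_k$. Now insert
$(1+h)^{-1}=1-h(1+h)^{-1}$. The summand $1$ contributes nothing, because
$E_ih$ is symmetric and $e_je_k=-e_ke_j$.
\end{proof}

\subsection{Two perturbation lemmas}

For operators $P_\la:H^1\to L^2$ and a smooth endomorphism $V$ of the spinor
bundle, we write $P_\la\rightsquigarrow D+V$ if
$$
P_\la=D+V_\la+R_\la,
$$
where the $V_\la$ are uniformly bounded endomorphisms of the spinor bundle,
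and where $V_\la\to V$ weakly in $L^2$ and $\|R_\la\|_{H^1\to L^2}\to0$ as
$\la\to\infty$. All weak limits in this article are computed with the
Riemann--Lebesgue lemma.

\begin{lemma}\label{semi}
If $P_\la\rightsquigarrow D+V$, then $\dim\ker P_\la\leq\dim\ker(D+V)$ for all
large $\la$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $\la\to\infty$, the kernel of $P_\la$ contains
$m$ spinors which are orthonormal in $L^2$. If $\psi_\la$ is one of them, the
elliptic estimate for $D$ gives
$$
\|\psi_\la\|_{H^1}\leq C(1+\|D\psi_\la\|_{L^2})
\leq C\bigl(1+\sup|V_\la|+\|R_\la\|\,\|\psi_\la\|_{H^1}\bigr).
$$
So $\psi_\la$ is bounded in $H^1$, and a subsequence converges to some $\psi$,
weakly in $H^1$ and strongly in $L^2$. Then $V_\la\psi_\la\to V\psi$ as
distributions, hence $(D+V)\psi=0$. The $m$ limits are again orthonormal.
\end{proof}

\begin{lemma}\label{variation}
Let $Q:H^1\to L^2$ be bounded, and assume that $\dim\ker(D+tQ)\geq\dim K$ for
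all real $t$ near $0$. Then
$$
(Q\phi,\psi)=0\quad\text{and}\quad(QGQ\phi,\psi)=0
\qquad\text{for all }\phi,\psi\in K.
$$
\end{lemma}

\begin{proof}
Applying $G$ to an equation $(D+tQ)\zeta=0$ gives $(1+tGQ)\zeta=\Pi\zeta$. For
small $t$ we thus have $\ker(D+tQ)\subset(1+tGQ)^{-1}K$, and the assumption
forces equality. Pairing $(D+tQ)(1+tGQ)^{-1}\phi=0$ with $\psi$, we obtain
$(Q(1+tGQ)^{-1}\phi,\psi)=0$ for small $t\neq0$. Expand in powers of $t$.
\end{proof}

\subsection{Bilinear forms on spinors}\label{sec.algebra}

Put $S=S'=\Sigma_n$ if $n$ is odd, and $S=\Sigma_n^+$, $S'=\Sigma_n^-$ if $n$
is even. Every linear map $S\to S'$ is given by an odd element of the complex
Clifford algebra, and the volume element $e_1\cdots e_n$ acts on $S$ as a
non-zero scalar \cite[I.5]{LM}.

Now let $n=4q+1$ or $n=4q+2$, and put $\ep=(-1)^q$. There is an antiunitary
map $J$ of $\Sigma_n$ with
$$
Je_i=-e_iJ,\qquad J^2=\ep .
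$$
Indeed, using tensor products of Pauli matrices one can represent $2q$ of the
$e_i$ by real matrices and the others by purely imaginary ones. Then $J$ is
complex conjugation followed by the product of the real ones. As $J$ commutes
with $\mathrm{Spin}(n)$, it acts on the spinor bundle, and there $JD=-DJ$. For
$n=4q+2$ it exchanges $\Sigma_n^+$ and $\Sigma_n^-$, since it commutes with
the volume element, whose eigenvalues are $\pm\sqrt{-1}$. Hence in both cases
the complex bilinear form
$$
\beta(\sigma,\tau)=\<\sigma,J\tau\>
$$
restricts to a perfect pairing of $S'$ with $S$. It is $\ep$-symmetric,
meaning that $\beta(\tau,\sigma)=\ep\beta(\sigma,\tau)$, and it satisfies
$\beta(e_i\sigma,\tau)=\beta(\sigma,e_i\tau)$.

\begin{lemma}\label{forms}
The forms $\beta(A\,\cdot\,,\cdot)$ with $A\in\cA\otimes\C$ are
$(-\ep)$-symmetric, and every $(-\ep)$-symmetric bilinear form on $S$ is the
restriction of one of them.
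\end{lemma}

\begin{proof}
Reversing a product of $p$ distinct generators multiplies it by
$(-1)^{p(p-1)/2}$. The associated form is therefore $\ep$-symmetric for
$p\equiv1\bmod4$ and $(-\ep)$-symmetric for $p\equiv3\bmod4$. Together these
two families span all bilinear forms on $S$, because the odd elements give all
linear maps $S\to S'$.
\end{proof}

\section{Proof of Theorem \ref{potential}}

We fix $g$ and the flat ball $B$, and call a potential \emph{admissible} if
the conclusion of Theorem~\ref{potential} holds for it.

\subsection{Potentials of degree three}

\begin{proposition}\label{three}
Every potential of degree $3$ is admissible.
\end{proposition}

\begin{proof}
Write $V=\sum_{\nu=1}^Nu_\nu\,e_{i_\nu}e_{j_\nu}e_{k_\nu}$ with
$i_\nu<j_\nu<k_\nu$ and $u_\nu\in C_c^\infty(B,\R)$. Choose
$\eta\in C_c^\infty(B,\R)$ equal to $1$ on the supports of all $u_\nu$. Let
$X_\nu$ and $Y_\nu$ be the $n\times n$ matrices which have the blocks
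$$
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
in the rows and columns $j_\nu,k_\nu$, and zeros elsewhere. Then
\begin{equation}\label{XY}
Y_\nu X_\nu=-X_\nu Y_\nu,\qquad
\sum_{j,k}(X_\nu Y_\nu)_{jk}\,e_je_k=2e_{j_\nu}e_{k_\nu}.
\end{equation}
We apply Lemma~\ref{frame} to
$$
h=\sum_{\nu=1}^N(\nu\la)^{-1/2}
\bigl(2u_\nu X_\nu\cos\theta_\nu+\eta Y_\nu\sin\theta_\nu\bigr),
\qquad\theta_\nu=\nu\la x_{i_\nu}.
$$
Uniformly on $B$ we have $h=O(\la^{-1/2})$ and
$$
\pa_ih=\sum_{\nu:\,i_\nu=i}(\nu\la)^{1/2}
\bigl(-2u_\nu X_\nu\sin\theta_\nu+\eta Y_\nu\cos\theta_\nu\bigr)
+O(\la^{-1/2}).
$$
The $i_\nu$-th columns of $X_\nu$ and $Y_\nu$ vanish, so
$\sum_l\pa_lh_{il}=O(\la^{-1/2})$. As also $|h|^2|\pa h|=O(\la^{-1/2})$, the
lemma gives
$$
D_h=D-\frac14{\sum}'\bigl((\pa_ih)h\bigr)_{jk}\,e_ie_je_k+O(\la^{-1/2})
$$
in the norm of operators $H^1\to L^2$.

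The matrices $(\pa_ih)h$ are uniformly bounded. Terms with different $\nu$
have different frequencies, so their products tend weakly to $0$. So does
$\sin\theta_\nu\cos\theta_\nu$, while $\sin^2\theta_\nu$ and
$\cos^2\theta_\nu$ tend weakly to $1/2$. The weak limit of $(\pa_ih)h$ is
therefore
$$
\sum_{\nu:\,i_\nu=i}u_\nu(Y_\nu X_\nu-X_\nu Y_\nu).
$$
By \eqref{XY} this means that $D_h\rightsquigarrow D+V$. According to
Lemma~\ref{semi} we can take $\tilde g=g_h$ with $\la$ large.
\end{proof}

\subsection{Potentials of higher degree}

\begin{proof}[Proof of Theorem \ref{potential}]
List the monomials spanning $\cA$ in order of non-decreasing degree. We use
induction on the last monomial which occurs in $V$. By
Proposition~\ref{three} we may assume that its degree is at least $7$. Write
it as $A_1e_lA_2$, where $A_1$ is the product of its first three factors. Then
$A_1$ and $A_2$ are earlier monomials of the list. The elements $A_1$, $e_l$,
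$A_2$ are odd and have no index in common, so they anticommute pairwise, and
\begin{equation}\label{anti}
A_2e_lA_1=-A_1e_lA_2 .
\end{equation}

We have $V=V_0+uA_1e_lA_2$, where $u\in C_c^\infty(B,\R)$ and $V_0$ contains
only earlier monomials. Choose $\eta\in C_c^\infty(B,\R)$ with $\eta u=u$, and
set
\begin{align*}
F&=uA_1\sin(\la x_l)+\eta A_2\cos(\la x_l),\\
W&=uA_1\cos(\la x_l)-\eta A_2\sin(\la x_l).
\end{align*}
From $\pa_iF=\la\delta_{il}W+O(1)$ and $e_l^2=-1$ we get
$D\circ e_lF=-\la W+O(1)$ in the norm of operators $H^1\to L^2$. Thus the
terms of order $\la^{1/2}$ cancel in the product
$$
P_\la:=(D+V_0+\la^{1/2}W)\circ(1+\la^{-1/2}e_lF)
=D+V_0+We_lF+O(\la^{-1/2}).
$$
The endomorphisms $We_lF$ are uniformly bounded and converge weakly to
$\frac12u(A_1e_lA_2-A_2e_lA_1)$, which equals $uA_1e_lA_2$ by \eqref{anti}.
Hence $P_\la\rightsquigarrow D+V$. For large $\la$ the bundle map
$1+\la^{-1/2}e_lF$ is invertible, and Lemma~\ref{semi} yields
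$$
\dim\ker(D+V_0+\la^{1/2}W)=\dim\ker P_\la\leq\dim\ker(D+V).
$$
Fix such a $\la$. The potential $V_0+\la^{1/2}W$ is admissible by the
induction hypothesis, and therefore so is $V$.
\end{proof}

\section{Proof of Theorem \ref{generic}}

The main point is the existence of one $D$-minimal metric. We prove it in the
local form which was first obtained in \cite{ADH11}.

\begin{theorem}\label{local}
Let $g_0$ be a metric on the compact connected spin manifold $M$, and let
$U\subset M$ be open and non-empty. Then some $D$-minimal metric agrees with
$g_0$ outside $U$.
\end{theorem}

\begin{proof}
Among the metrics which agree with $g_0$ outside $U$, choose $g$ such that
$\dim\ker D^g$ is smallest. We will show that $g$ is $D$-minimal.

We may assume that $U$ contains a flat ball $B$. Indeed, in normal coordinates
at a point of $U$ we have $g_{ij}-\delta_{ij}=O(|x|^2)$ and
$\pa g_{ij}=O(|x|)$. If $\eta$ is a cut-off function equal to $1$ near $0$,
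the metrics $g_{ij}+\eta(\la x)(\delta_{ij}-g_{ij})$ thus converge to $g$ in
$C^1$ as $\la\to\infty$. By Lemma~\ref{semi} they are minimizers as well for
large $\la$.

By Theorem~\ref{potential} and the choice of $g$, we have
$\dim\ker(D+V)\geq\dim K$ for every potential $V$. Lemma~\ref{variation} gives
\begin{equation}\label{ident}
(V\phi,\psi)=0,\qquad(VGV\phi,\psi)=0\qquad\text{for all }\phi,\psi\in K.
\end{equation}
These identities are polynomial in $V$, so they extend to all
$V\in C_c^\infty(B,\cA\otimes\C)$. The first one says that
\begin{equation}\label{pointwise}
\<A\phi(x),\psi(x)\>=0\qquad
\text{for all }A\in\cA\otimes\C,\ x\in B,\ \phi,\psi\in K.
\end{equation}

\begin{step}
The metric $g$ is $D$-minimal if $n\not\equiv1,2\bmod8$.
\end{step}

If $n\equiv3\bmod4$, take $A=e_1\cdots e_n$ and $\psi=\phi$ in
\eqref{pointwise}. Every $\phi\in K$ vanishes on $B$, and $K=0$ by unique
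continuation.

If $n\equiv0\bmod4$, let $\phi\in K^+$ and $\psi\in K^-$. The volume element
acts on $\phi$ as a scalar, and multiplication by it exchanges the monomials
of degree $3\bmod4$ with those of degree $1\bmod4$, up to sign. So
$\<A\phi(x),\psi(x)\>=0$ for all odd $A$, that is, for all linear maps
$A:\Sigma_n^+\to\Sigma_n^-$. Thus $|\phi|\,|\psi|=0$ on $B$, and by unique
continuation $\phi=0$ or $\psi=0$. One of the spaces $K^\pm$ is therefore
zero, and $\dim K=|\hat A(M)|$.

If $n\equiv1,2\bmod4$, let $K_S$ be the space of harmonic spinors with values
in $S$. Then $K=K_S$ for odd $n$, and $K=K_S\oplus JK_S$ for even $n$. We
apply \eqref{pointwise} to $\phi$ and $J\psi$ and use Lemma~\ref{forms}. For
$\phi,\psi\in K_S$ and $x\in B$ we find that
\begin{equation}\label{allforms}
\text{every $(-\ep)$-symmetric form on $S$ vanishes on }(\phi(x),\psi(x)).
\end{equation}
For $n\equiv5,6\bmod8$ these are the symmetric forms. Taking $\psi=\phi$ we
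get $\phi=0$ on $B$, and again $K=0$. This completes Step~1.

\medskip

From now on let $n\equiv1,2\bmod8$, so that $\ep=1$. Since $\alpha(M)$ is the
parity of $\dim K_S$, we have to show that $\dim K_S\leq1$. Let
$\phi,\psi\in K_S$ with $\phi\neq0$. By \eqref{allforms} we have
$\phi\wedge\psi=0$ at every point of $B$. As $\phi$ does not vanish
identically on $B$, there are a smaller ball $B'\subset B$ on which $\phi$ has
no zeros and a function $f\in C^\infty(M,\C)$ such that
$$
\psi=f\phi\quad\text{on }B'.
$$
It suffices to prove that $df=0$ on $B'$, since unique continuation then makes
$\psi$ a constant multiple of $\phi$ on $M$.

\begin{step}
If $n\leq2$, then $df=0$ on $B'$.
\end{step}

Fix $i$ and $u\in C_c^\infty(B',\R)$, and let $h$ have the single non-zero
entry $h_{ii}=tu$. There is no cubic term in Lemma~\ref{frame}, so $D_h=D+tQ$
with $Q=e_i(u\pa_i+\frac12(\pa_iu))$. By the choice of $g$,
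Lemma~\ref{variation} applies to $Q$. As $J\phi,J\psi\in K$, it gives
$$
0=\int_M\bigl(\beta(Q\psi,\phi)-\beta(Q\phi,\psi)\bigr)\,dv^g
=\int_{B'}u\,(\pa_if)\,\beta(e_i\phi,\phi)\,dx .
$$
Here $S$ and $S'$ are one-dimensional, so $\beta(e_i\phi,\phi)$ has no zeros
in $B'$. Hence $\pa_if=0$.

\begin{step}
If $n\geq9$, then $df=0$ on $B'$.
\end{step}

We use the second identity in \eqref{ident}. The hyperplanes
$$
L_x=\{\sigma\in S:\beta(e_1\sigma,\phi(x))=0\},\qquad x\in B',
$$
form a smooth vector bundle $L$. Let $\chi$ be a smooth section of $L$ with
compact support. Consider the linear forms $\ell=\beta(e_1\chi,\cdot)$ and
$\kappa=\<\cdot,\phi\>/|\phi|^2$ on $S$. By Lemma~\ref{forms} there is
$A\in C_c^\infty(B',\cA\otimes\C)$ with
$\beta(A\,\cdot\,,\cdot)=\kappa\otimes\ell-\ell\otimes\kappa$ on $S$. From
$\kappa(\phi)=1$ and $\ell(\phi)=0$ we get $A\phi=e_1\chi$.

Put $V=\la\cos(\la x_1)A$ and $\zeta=GV\phi$. The first identity in
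\eqref{ident} shows that $D\zeta=V\phi$, and so $fD\zeta=V\psi$ on all of $M$.
We integrate by parts, using $JD=-DJ$ and the symmetry of $\beta$:
\begin{equation}\label{second}
\begin{split}
\int_M\beta(\grad f\cdot\zeta,\zeta)\,dv^g
&=\int_M\beta(D(f\zeta)-fD\zeta,\zeta)\,dv^g
=-2\int_M\beta(fD\zeta,\zeta)\,dv^g\\
&=-2\int_M\beta(V\psi,\zeta)\,dv^g=2\,(VGV\phi,J\psi)=0 .
\end{split}
\end{equation}
The last line uses the skew-symmetry of $\beta(V\,\cdot\,,\cdot)$ and
\eqref{ident}. On the other hand,
$V\phi=D(\sin(\la x_1)\chi)-\sin(\la x_1)D\chi$, and hence
$$
\zeta=\sin(\la x_1)\chi-\Pi\bigl(\sin(\la x_1)\chi\bigr)
-G\bigl(\sin(\la x_1)D\chi\bigr).
$$
The operators $\Pi$ and $G$ are compact on $L^2$, and their arguments tend
weakly to $0$ as $\la\to\infty$. So the last two terms tend to $0$ in $L^2$,
and in the limit \eqref{second} becomes
$\int_{B'}\beta(\grad f\cdot\chi,\chi)\,dx=0$. We may multiply $\chi$ by any
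smooth function, so the integrand vanishes identically.

Fix $x\in B'$ and put $v=\grad f(x)\in\C^n$. We have shown that the symmetric
form $\beta(v\,\cdot\,,\cdot)$ on $S$ vanishes on the hyperplane $L_x$.
Consequently $v:S\to S'$ has rank at most $2$. Suppose that $v\neq0$. The
Clifford relation $v\bar v+\bar vv=-2|v|^2$ shows that $v$ has rank at least
$\frac12\dim\Sigma_n$ on $\Sigma_n$. If $n$ is even, its ranks on $\Sigma_n^+$
and $\Sigma_n^-$ agree, because a real unit vector orthogonal to
$\operatorname{Re}v$ and $\operatorname{Im}v$ anticommutes with $v$ and
exchanges these spaces. In either case $v$ has rank at least
$\frac12\dim S\geq8$ on $S$, a contradiction. This proves Step~3 and
Theorem~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The passage from existence to genericity is standard, compare
\cite[Proposition~3.1]{maier}. Openness in the $C^1$-topology follows from
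Section~\ref{sec.metric}, Lemma~\ref{semi} and \eqref{bound}.

For density, let $g_0$ be any metric, let $g_1$ be a $D$-minimal metric given
by Theorem~\ref{local}, and put $g_t=(1-t)g_0+tg_1$ for $t\in[0,1]$. The
operators $D^{g_t}:H^1\to L^2$ form a real analytic family of Fredholm
operators. Locally in $t$, their kernels are thus isomorphic to those of a
finite matrix with analytic entries. It follows that $\dim\ker D^{g_t}$ takes
its minimal value for all but finitely many $t\in[0,1]$. This value is
$\mu(M)$, so $g_t$ is $D$-minimal for all small $t>0$. Finally, $g_t\to g_0$
in $C^\infty$ as $t\to0$.
\end{proof}

\begin{remark}\label{surgery}
The surgery theorem \cite[Theorem~1.2]{ADH09} states that the minimum of
$\dim\ker D^g$ over all metrics on a compact, possibly disconnected, spin
manifold does not increase under spin surgery of codimension at least $2$. By
Theorem~\ref{generic} this minimum is the sum of the numbers $\mu$ of the
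components. Such a surgery replaces one or two components by a connected
manifold which is spin bordant to their union. Since $\hat A$ and $\alpha$ are
additive spin bordism invariants, the sum cannot increase, and the surgery
theorem follows.
\end{remark}

\end{document}
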